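\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ff}{\mathcal F}
\newcommand{\dd}{\mathcal D}
\newcommand{\E}{\mathsf E}
\newcommand{\Prb}{\mathsf P}
\newcommand{\HH}{\mathsf H}
\newcommand{\II}{\mathsf I}
\newcommand{\KL}{\mathsf D}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\agr}{agr}
\DeclareMathOperator{\ch}{ch}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Spread approximations for weak sunflowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A weak sunflower, or weak $\Delta$-system, is a collection of sets whose pairwise intersections all have the same size. In 1974, Erd\H os, Milner and Rado asked how large a family of $k$-element sets can be if no $\ell$ of its members form a weak sunflower. The best known bound, $(C\ell\log k)^k$, is inherited from the sunflower lemma. We prove the bound $(\log\log k)^{Ck}$ for every fixed $\ell$ and large $k$, with an absolute constant $C$. In fact, we find a weak sunflower in every $(\log\log k)^C$-spread family, although such a family need not contain even two disjoint sets. The proof develops an entropy version of the spread approximation method, which locates an almost exact combinatorial cube inside a spread family, and then applies the Frankl--R\"odl theorem to this cube.
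\end{abstract}

\section{Introduction}

Distinct sets $F_1,\ldots,F_\ell$ form an {\it $\ell$-sunflower} if the intersections $F_i\cap F_j$, $i\ne j$, are all equal. They form a {\it weak $\ell$-sunflower} if these intersections all have the same size. We write $[n]=\{1,\ldots,n\}$, and all logarithms are natural.

Erd\H os and Rado \cite{ER} proved that a family of $k$-sets with no $\ell$-sunflower has at most $k!(\ell-1)^k$ members, and conjectured a bound of the form $C(\ell)^k$. Weak sunflowers were introduced by Erd\H os, Milner and Rado \cite{EMR}, who raised the same question for them. Theirs is a forbidden intersection problem in the usual sense, since only the sizes of intersections are restricted. The root-to-leaf paths of an $(\ell-1)$-ary tree show that the answer is at least $(\ell-1)^k$, and it is again conjectured to be exponential in $k$. We refer to the survey of Kostochka \cite{Kos} for the history of both problems.

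For $\ell=3$, Axenovich, Fon-Der-Flaass and Kostochka \cite{AFK} obtained the bound $(k!)^{1/2+o(1)}$ in the weak problem. This was superseded by the breakthrough of Alweiss, Lovett, Wu and Zhang \cite{ALWZ} on ordinary sunflowers, which after the refinements in \cite{Rao,BCW} gives $(C\ell\log k)^k$. To our knowledge, nothing better was known for weak sunflowers. More is known when the bound is measured against the size $n$ of the ground set: a family of $(2-\eps(\ell))^n$ subsets of $[n]$ contains a weak $\ell$-sunflower by a theorem of Frankl and R\"odl \cite{FR}, and even an $\ell$-sunflower by a recent theorem of Buci\'c, He and Lee \cite{BHL}. These results concern dense families, whereas in the problem of Erd\H os, Milner and Rado the ground set is unrestricted.

Our main result replaces the logarithm in the base by a power of the double logarithm.

\begin{thm}\label{thmmain}
There is an absolute constant $C$ such that the following holds for every $\ell\ge3$ and $k\ge k_0(\ell)$. Any family of more than $(\log\log k)^{Ck}$ sets of size $k$ contains a weak $\ell$-sunflower.
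\end{thm}

Identifying a word or a permutation with its graph, we get a statement about equidistant codes.

\begin{cor}
Let $n\ge n_0(\ell)$. Among any more than $(\log\log n)^{Cn}$ words of length $n$ over an arbitrary alphabet, and in particular among that many permutations of $[n]$, there are $\ell$ whose pairwise Hamming distances are all equal.
\end{cor}

For a probability measure $\mu$ on a finite family of sets, put $\mu[X]=\mu(\{F:X\subset F\})$. The measure is {\it $r$-spread} if $\mu[X]\le r^{-|X|}$ for all $X$. Theorem~\ref{thmmain} is a consequence of the following result.

\begin{thm}\label{thmspread}
There is an absolute constant $C$ such that, for $\ell\ge3$ and $k\ge k_0(\ell)$, the support of any $(\log\log k)^C$-spread measure on non-empty sets of size at most $k$ contains a weak $\ell$-sunflower.
\end{thm}

The argument of \cite{ALWZ} finds pairwise disjoint sets in a spread family. This is impossible in the range of Theorem~\ref{thmspread}, since there are intersecting families that are $\Omega(\log k/\log\log k)$-spread \cite{LSZ,ALWZ}. The same obstacle affects the spread approximation method of Kupavskii and Zakharov \cite{KZ}, which is our starting point. To realize a prescribed intersection size, they choose a common part of that size and make the remainders disjoint. We let the remainders intersect, and compensate for these intersections by varying the common parts.

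For this we need many disjoint pieces of equal size $m$, called atoms, that can be included in a member of the family independently of each other. Ramsey's theorem equalizes the intersections of the remainders modulo $m$, and the Frankl--R\"odl theorem, applied to the choices of atoms, removes the differences. The main difficulty is that a choice of atoms may force further elements in an arbitrary non-linear way. We choose the atoms by minimizing an entropy functional, and prove that then almost nothing further is forced.

Section~\ref{sec2} contains the facts about spread measures that we need. In Section~\ref{sec3} we find weak sunflowers in a cube of atoms. In Section~\ref{sec4} we construct the cube and prove Theorems~\ref{thmmain} and~\ref{thmspread}, assuming one key lemma, which is proved in Section~\ref{sec5}. Section~\ref{sec6} discusses what remains open.

\section{Spread measures}\label{sec2}

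All random variables below take finitely many values. We write $\HH$, $\II$ and $\KL$ for entropy, mutual information and relative entropy, and $x^+=\max(x,0)$. Besides the chain rule and Pinsker's inequality (see \cite{CT}), we use three standard facts. First,
\begin{equation}\label{eqdv}
\E_Pf\le \KL(P\|Q)+\log\E_Qe^f.
\end{equation}
Second, if $X$ and $B$ are independent given $Z$, then $\II(Z;X\mid B)=\II(Z;X)-\II(X;B)$. Third, a non-negative integer variable $j$ has $\HH(j)\le1+\log(1+\E j)$.

For independent random sets $X\sim\pi$, $X'\sim\pi'$ and $q\ge0$ we have
\begin{equation}\label{eqpsd}
\E e^{q|X\cap X'|}=\sum_Y(e^q-1)^{|Y|}\pi[Y]\pi'[Y].
\end{equation}
By the Cauchy--Schwarz inequality, an upper bound on this quantity that holds for the pairs $(\pi,\pi)$ and $(\pi',\pi')$ also holds for $(\pi,\pi')$.

\subsection{Spread approximation of a measure}

A {\it branch} of $\mu$ is a pair $(\nu,S)$, where $\nu$ is a probability measure on those sets in the support of $\mu$ that contain $S$. Its {\it kernel} is $S$, its {\it depth} is $d(\nu)=\log\max_F\nu(F)/\mu(F)$, and its {\it reduced measure} is the law of $Z\setminus S$ for $Z\sim\nu$. We call the branch $r$-spread if its reduced measure is. If $\mu$ is $e^\kappa$-spread, then every branch satisfies
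\begin{equation}\label{eqdepth}
\kappa|S|\le d(\nu).
\end{equation}
The next lemma is the procedure of \cite[Section 3.1]{KZ}, run to the end.

\begin{lem}\label{lempeel}
Let $Z\sim\nu$ and $\kappa>0$. The support of $\nu$ can be partitioned into classes so that $\nu$ conditioned on the $i$-th class is an $e^\kappa$-spread branch with some kernel $S_i$, and the index $i$ of the class of $Z$ satisfies $\HH(i)\le\kappa\E|S_i|+1$. The first class has measure at least $e^{-\kappa|S_1|}$.
\end{lem}

\begin{proof}
Let $m_i>0$ be the measure of the sets not in the first $i-1$ classes. Take an inclusion-maximal $S_i$ such that those of them that contain $S_i$ have measure $p_i\ge e^{-\kappa|S_i|}m_i$, and let these form the $i$-th class. Spreadness follows from maximality. Finally, $\sum_ip_i\log(1/m_i)\le\int_0^1\log(1/x)\,dx=1$.
\end{proof}

Let $(\nu,S)$ be a branch and $Z\sim\nu$. An {\it observation} is any random variable $B$ defined jointly with $Z$, and $\nu_B$ is the law of $Z$ given $B$. If the branch is $e^\kappa$-spread and $B$ determines a set $X\subset Z\setminus S$, then
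\begin{equation}\label{eqcost}
\II(Z;B)=\E\KL(\nu_B\|\nu)\ge\E\log(1/\nu[X])\ge\kappa\E|X|.
\end{equation}

\begin{lem}\label{lemclosure}
Let $(\nu,S)$ be a branch of $\mu$, let $B$ be an observation, and let $\kappa>0$. Put $I=\II(Z;B)$ and $S_0=\{v:\nu_B[v]=1\}$. There is an observation $B^*$, which determines $B$ and is determined by $(Z,B)$, such that each $\nu_{B^*}$ is an $e^\kappa$-spread branch with a kernel $S^*\supset S_0$, and
\begin{align*}
\HH(B^*\mid B)&\le\kappa\E|S^*\setminus S_0|+2+\log(I+3),\\
\E d(\nu_{B^*})&\le d(\nu)+2I+6+\kappa\E|S^*\setminus S_0|.
\end{align*}
\end{lem}

We call $B^*$ the {\it $\kappa$-closure} of $B$.

\begin{proof}
Put $j=\lceil\log^+(\nu_B(Z)/\nu(Z))\rceil$, so that $\E j\le I+2$. Apply Lemma~\ref{lempeel} to the law of $Z\setminus S_0$ given $(B,j)$, and put $B^*=(B,j,i)$. This gives the first inequality. The second follows from the first and the pointwise bound $\nu_{B^*}\le e^j\nu/\Prb(j,i\mid B)$.
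\end{proof}

\subsection{Clouds}

Let $u,h\ge1$. A {\it $(u,h)$-cloud} of $\nu$ is a set $U$ such that
$$|U|\le ue^h\qquad\text{and}\qquad\nu\big(|Z\cap U|\ge ue^{h/20}\big)\ge e^{-u}.$$
The cloud is {\it strong} if this holds with $h/10$ in place of $h/20$. We show that clouds are the only reason for two samples from a spread measure to have a large intersection.

\begin{lem}\label{lemcloud}
Let $\kappa$ be larger than a suitable absolute constant, and let $u_0\ge1$. Suppose that $\nu$ is $e^\kappa$-spread and has no strong $(u,h)$-cloud with $u\ge u_0$ and $h\ge\kappa$. Then independent $Z,Z'\sim\nu$ satisfy $\Prb(|Z\cap Z'|\ge s)\le e^{-\kappa s/5}$ for all integers $s\ge u_0$. Consequently, $\E e^{\kappa|Z\cap Z'|/10}\le e^{\kappa u_0/2}$.
\end{lem}

\begin{proof}
Otherwise $\Sigma:=\sum_{|X|=s}\nu[X]^2>e^{-\kappa s/5}$ for some $s\ge u_0$. Choose an $s$-set $X$ with probability $\nu[X]^2/\Sigma$, order it randomly as $\mathbf v=(v_1,\ldots,v_s)$, and sample $F$ from $\nu$ conditioned on containing $X$. Put $c=\E\log(1/\nu[X])\ge\kappa s$ and $y=(2c+\log\Sigma)/s$. Then $y\ge\kappa$ and $c\le sy$. A possible pair $(\mathbf v,F)$ has probability $\nu[X]\nu(F)/(s!\Sigma)$, and hence
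\begin{equation}\label{eqlower}
\HH(\mathbf v)=sy+\log s!,\qquad \HH(\mathbf v\mid F)\ge c+\log\Sigma+\log s!\ge s(y/3+\log s-1).
\end{equation}

Given $v_{<t}$ and an integer $h\ge y$, let $U_h=\{v:\Prb(v_t=v\mid v_{<t})\ge e^{-h}/s\}$, so that $|U_h|\le se^h$. Let $h_t$ be the least such $h$ with $v_t\in U_h$. Put $y_t=-\log(s\Prb(v_t\mid v_{<t}))$. We have $\sum_t\E y_t\le sy$. Since the order is random, $y_t\ge\log\frac{s-t+1}s$, and so the negative parts of the $y_t$ sum to at most $s$. As $h_t\le y_t^++y+1$, we get $\frac1s\sum_t\E h_t\le2y+2$.

For fixed $v_{<t}$, put $\xi(F)=\max_h(e^{-h/10}|F\cap U_h|-h)^+$. The absence of clouds gives $\nu(\xi\ge u)\le\sum_he^{-u-h}\le e^{-u}$ for $u\ge s$, so $\E_\nu e^{\xi/2}\le e^{s/2+1}$. By convexity, the law of $F$ given $v_{<t}$ has average relative entropy at most $c$ with respect to $\nu$. Thus \eqref{eqdv} gives $\E\xi(F)\le2c+s+2\le5sy$. Specifying first $h_t$ and then an element of $F\cap U_{h_t}$, we obtain
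$$\HH(v_t\mid F,v_{<t})\le1+\log(1+\E h_t)+\E h_t/10+\log(5sy+\E h_t).$$
By concavity, $\HH(\mathbf v\mid F)\le s(y/5+\log s+O(\log y))$, which contradicts \eqref{eqlower}. The last assertion of the lemma follows by summing over $s$.
\end{proof}

\section{Weak sunflowers in cubes}\label{sec3}

For words $\omega,\omega'\in[3]^n$, let $\agr(\omega,\omega')$ be the number of coordinates in which they agree. For the rest of the paper put $q=2\ell^2$.

\begin{prop}\label{propcube}
For each $\ell\ge3$ there is $\delta>0$ with the following property. Let $m,n$ be positive integers, let $m^2\le\Delta\le\delta n$, and let $\dd\subset[3]^n$ have density at least $e^{-\Delta}$. Suppose that each $\omega\in\dd$ has a probability measure $\pi_\omega$ on sets such that $\E e^{q|X\cap X'|}\le e^\Delta$ for independent $X,X'\sim\pi_\omega$. Then there are distinct $\omega_1,\ldots,\omega_\ell\in\dd$ and sets $X_i$ in the support of $\pi_{\omega_i}$ such that
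$$m\cdot\agr(\omega_i,\omega_j)+|X_i\cap X_j|$$
takes the same value for all $i\ne j$.
\end{prop}

We use two known results. The first is Finner's inequality \cite{Fin}: if non-negative functions $f_i$ on a finite product of measure spaces are such that each coordinate is an argument of exactly $p$ of them, then $\int\prod f_i\le\prod\|f_i\|_p$, each norm being taken over the arguments of $f_i$. The second is the following theorem.

\begin{thm}[{Frankl and R\"odl \cite[Theorem 1.15]{FR}}]\label{thmfr}
For all $\eta,\gamma>0$ there is $\delta>0$ such that the following holds for large $n$. Let $(m_{ij})$ be an integer matrix whose entries exceed $\eta n$ and sum to $n$. Let $\mathcal A$ and $\mathcal B$ be families of ordered partitions of $[n]$ whose part sizes are the row sums and the column sums, respectively, each of density at least $e^{-\delta n}$ among such partitions. Then $\mathcal A\times\mathcal B$ contains at least an $e^{-\gamma n}$ fraction of all pairs of partitions $(A_i),(B_j)$ with $|A_i\cap B_j|=m_{ij}$ for all $i,j$.
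\end{thm}

\begin{proof}[Proof of Proposition~\ref{propcube}]
Implicit constants in this proof depend on $\ell$. Let $\pi$ be the average of the $\pi_\omega$. By \eqref{eqpsd}, it satisfies the same exponential moment bound. Take $(m+1)^{\ell m}\le e^{\ell\Delta}$ independent samples from $\pi$. With probability at least $1/2$, all their pairwise intersections have size at most $(2\ell+2)\Delta$. By Ramsey's theorem, some $\ell$ of the samples have all intersection sizes congruent modulo $m$. Therefore there are integers $0\le r_{ij}\le(2\ell+2)\Delta$, all congruent modulo $m$, such that independent $X_1,\ldots,X_\ell\sim\pi$ satisfy
\begin{equation}\label{eqpattern}
\Prb\big(|X_i\cap X_j|=r_{ij}\text{ for all }i<j\big)\ge e^{-O(\Delta)}.
\end{equation}

We next realize this pattern on a large product of sets of words. Let $Y=(Y_1,\ldots,Y_\ell)$ range over the tuples with $|Y_i\cap Y_j|=r_{ij}$ in which every element of $\bar Y=\bigcup Y_i$ is covered at least twice. Let $W=(W_1,\ldots,W_\ell)$ be a uniformly random coloring of the ground set, and put
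$$f_i(\omega)=\E_{X\sim\pi_\omega}\Big[\ell^{|X\setminus Y_i|}\,\one\{X\cap\bar Y=Y_i,\ X\setminus Y_i\subset W_i\}\Big].$$
The probability in \eqref{eqpattern} equals $\sum_Y\E_W\prod_i\E_\omega f_i(\omega)$, where $\omega$ is uniform in $\dd$. Let $\varphi(X,X')=\ell^{|X\cap X'|}\one\{Y_i\subset X\cap X'\}$. Expanding the power, with independent samples from $\pi_\omega$, and applying Finner's inequality, we get
$$\E_Wf_i(\omega)^\ell\le\E\prod_{1\le a<b\le\ell}\varphi(X_a,X_b)\le\big(\E\varphi(X,X')^{\ell-1}\big)^{\ell/2}.$$
Put $g(Y_i)=\E_\omega\E\varphi(X,X')^{\ell-1}$. The inequalities of H\"older and Minkowski give
$$\E_W\prod_i(\E_\omega f_i^2)^{1/2}\le\prod_ig(Y_i)^{1/2}.$$
Encode $Y$ by the sets $Y_i\cap Y_j$. Each of them is an argument of two factors on the right, so another application of Finner's inequality gives
$$\sum_Y\prod_ig(Y_i)^{1/2}\le\Big(\sum_{Y_1}2^{\ell|Y_1|}g(Y_1)\Big)^{\ell/2}\le e^{\ell\Delta/2},$$
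where we used $(1+2^\ell)\ell^\ell\le e^q$. Comparing with \eqref{eqpattern}, we find $Y,W$ for which no $f_i$ vanishes identically and $\prod_i\E_\omega f_i/(\E_\omega f_i^2)^{1/2}\ge e^{-O(\Delta)}$. By the Cauchy--Schwarz inequality, the support $\dd_i$ of each $f_i$ has density $e^{-O(\Delta)}$ in $[3]^n$. For {\it any} $\omega_i\in\dd_i$ there are sets $X_i$ in the supports of $\pi_{\omega_i}$ with $X_i\cap X_j=Y_i\cap Y_j$.

It remains to find $\omega_i\in\dd_i$ with
\begin{equation}\label{eqagr}
\agr(\omega_i,\omega_j)=\lfloor n/3\rfloor-(r_{ij}-r_{12})/m\qquad\text{for all }i<j.
\end{equation}
Here $o(\cdot)$ refers to $\delta\to0$, which forces $n\to\infty$. Restrict each $\dd_i$ to its most common vector of letter frequencies. Its density remains $e^{-o(n)}$, so each frequency is $n/3+o(n)$. Choose an integer array indexed by $[3]^\ell$ with these frequencies as marginals and with all entries $3^{-\ell}n+o(n)$. It prescribes how often each column occurs in the matrix with rows $\omega_1,\ldots,\omega_\ell$.

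For a pair $i<j$, consider the cells whose other indices are $1$. Add $1$ to the cells $(1,1)$ and $(2,3)$, and subtract $1$ from $(1,3)$ and $(2,1)$. This increases the agreement of the pair by one, and changes neither the marginals nor the other agreements. After $o(n)$ such operations or their inverses, the array satisfies \eqref{eqagr}. A tuple of $j$ words is the same as an ordered partition of $[n]$ into $3^j$ parts. Thus $\ell-1$ successive applications of Theorem~\ref{thmfr} produce words $\omega_i\in\dd_i$ with the prescribed array. They are distinct by \eqref{eqagr}.
\end{proof}

\section{Spread approximations for weak sunflowers}\label{sec4}

From now on $\ell$ is fixed, all sets in the supports of our measures have size at most $k$, and $\lambda=\log\log k$ is sufficiently large in terms of $\ell$. The following proposition says that, in the absence of weak sunflowers, any cloud leads to a larger one.

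\begin{prop}\label{propgrow}
There are absolute constants $C_0\ge1$ and $C_1\ge100C_0$ with the following property. Let $C_1\log\lambda\le\kappa\le\lambda$, and let $\mu$ be an $e^\kappa$-spread measure whose support has no weak $\ell$-sunflower. Suppose that $\mu$ has a $(u,h)$-cloud with $h\ge C_1\log\lambda$. Put
$$\kappa'=(1-\lambda^{-2})\kappa\ \text{ if }h\le\lambda^2,\qquad\kappa'=\kappa/(2\cdot10^6)\ \text{ otherwise}.$$
Then $\mu$ has an $e^{\kappa'}$-spread branch of depth at most $\max(h,\lambda)^{C_0}u$ whose reduced measure has a strong $(u',h')$-cloud with $u'\ge2u$ and $h'\ge\kappa'$.
\end{prop}

\subsection{Proof of Theorems~\ref{thmmain} and~\ref{thmspread}}

Put $C=10^7C_1$ and $\kappa=C\log\lambda$, and suppose that $\mu$ is a counterexample to Theorem~\ref{thmspread}. If $\mu$ had no cloud with $h\ge C_1\log\lambda$, then by Lemma~\ref{lemcloud} two samples would intersect with probability at most $e^{-\kappa/5}$, and some $\ell$ sets in the support would be pairwise disjoint. So such clouds exist. Each satisfies $ue^{h/20}\le k$, and we take one for which $u$ is more than half of the supremum.

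Apply Proposition~\ref{propgrow}, and then keep applying it to the reduced measure and the cloud just obtained. This gives strong $(u_j,h_j)$-clouds with $u_1\ge2u$ and $u_{j+1}\ge2u_j$. Stop at the first $j\ge1$ for which $h_j>\lambda^2$ or $j\ge\lambda^{3/2}$. The exponent of spreadness is at least $5C_1\log\lambda$ after the first step, and the later steps reduce it by a factor of at most $2$ in total. Hence all the applications are legitimate, and $h_j\ge C_1\log\lambda$.

The last measure is the reduced measure of a branch of $\mu$. Since $h\le20e^\lambda$, the depth $d$ of this branch is at most $e^{2C_0\lambda}u+\lambda^{2C_0}u_j$. Either stopping condition implies $u_j+d\le u_je^{h_j/20}$. Thus the last cloud is a $(u_j+d,h_j)$-cloud of $\mu$, contrary to the choice of $u$. This proves Theorem~\ref{thmspread}.

If $\ff$ is $k$-uniform and $|\ff|>e^{\kappa k}$, apply Lemma~\ref{lempeel} to the uniform measure on $\ff$. The first class has more than one member, so its reduced measure is supported on non-empty sets. Theorem~\ref{thmspread} finds a weak sunflower there, and adding back the kernel proves Theorem~\ref{thmmain}.\qed

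\subsection{Choosing the atoms}\label{sec42}

We turn to the proof of Proposition~\ref{propgrow}. Let $U$ be the given cloud, and let $K$ be the least power of $2$ that is at least $\max(h,\lambda)$. Put
$$\eps=K^{-20},\quad\theta=\eps^4,\quad\eta=\theta^3,\quad M=\eta^{-2},\quad\zeta=\eta^{10},\quad\sigma=\zeta^{10},\quad\tau=\zeta^{20},$$
$$\kappa_1=\kappa/10^6,\qquad\beta=\kappa/100,\qquad\kappa_2=(1-\lambda^{-2})\kappa,\qquad\kappa_3=(\kappa+\kappa_2)/2.$$
Let $L$ be the least power of $2$ that is at least $Ku/\tau$, and put $N=ue^{h/20}$. Choose $C_0$ so that $L/\tau^2\le\max(h,\lambda)^{C_0}u$. Since $K\le40e^\lambda$, we can then choose $C_1$ so large that
\begin{equation}\label{eqparam}
N\ge100L/\tau^2,\qquad\log\big(2+\log_2(1/\theta)\big)\le\kappa_1,\qquad e^{3q-\kappa_1}\le\tau^3\ \text{ if }h\le\lambda^2.
\end{equation}
In this section and the next, $o(\cdot)$ refers to $\lambda\to\infty$.

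Assume that the conclusion of the proposition fails. By Lemma~\ref{lemcloud}, for any $\kappa'\le\kappa''\le\kappa$ and any $e^{\kappa''}$-spread branch of depth at most $L/\tau^2$, independent samples $X,X'$ from the reduced measure satisfy
\begin{equation}\label{eqtame}
\E e^{\kappa''|X\cap X'|/10}\le e^{\kappa u}\le e^{\tau L}.
\end{equation}
We will use this to find a weak sunflower.

A {\it system} consists of an $e^{\kappa_2}$-spread branch $(\nu,S)$ of $\mu$ and a rule that assigns to each $Z$ in the support of $\nu$ a random {\it atom} $a$. An atom is a subset of $Z$, possibly empty, with at most one marked element. Let $p_v$ and $m_v$ be the probabilities, given $Z$, that $v\in a$ and that $v$ is marked. The {\it potential} of the system is
$$\Psi=L\,\II(Z;a)-\beta\,\E\sum_{v\notin S}\min(Lp_v,1)-3KL\,\E\sum_v\min(m_v,1/N)+\tau\big(d(\nu)-\kappa_3|S|\big).$$
The first two terms favor atoms that are large compared with the information they carry. The third prevents the atoms from degenerating, and the last keeps the depth small.

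By \eqref{eqcost}, the first two terms sum to at least $\frac12L\,\II(Z;a)$. By \eqref{eqdepth}, the last term is at least $\tau d(\nu)/(2\lambda^2)$. In particular, $\Psi\ge-3KL$. For an example of a system, condition $\mu$ on $|Z\cap U|\ge N$, take the first class of Lemma~\ref{lempeel} with parameter $\kappa_2$, and let $a$ consist of a uniformly random marked element of $Z\cap U$. Here $\II(Z;a)\le\log(|U|/N)\le K$ and $d(\nu)\le u+\kappa_2|S|$, so $\Psi\le-2KL+\tau u$.

{\it Fix a system whose potential is within $1$ of the infimum.} It has $\Psi\le-KL$, and hence
\begin{equation}\label{eqbasic}
\kappa_2\E|a\setminus S|\le\II(Z;a)\le4K,\qquad\E\sum_v\min(m_v,1/N)\ge\frac13,\qquad d(\nu)\le4K^3L/\tau.
\end{equation}
Thus \eqref{eqtame} applies to $(\nu,S)$ with $\kappa''=\kappa_2\ge80\beta$. If observations $B,B'$ determine sets $X,X'\subset Z\setminus S$, respectively, then \eqref{eqdv}, with $Q$ the product of their laws, gives
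\begin{equation}\label{eqoverlap}
8\beta\,\E|X\cap X'|\le\II(B;B')+\tau L.
\end{equation}

Let $\ba=(a_1,\ldots,a_L)$ be atoms sampled independently given $Z$, and put $A=\bigcup a_j$. Call an observation $B$ {\it closed} if each $\nu_B$ is an $e^{\kappa_2}$-spread branch with a kernel $S_B\supset S$. For such $B$ put
$$c(B)=\E\big(d(\nu_B)-\kappa_3|S_B|\big)-\big(d(\nu)-\kappa_3|S|\big),\qquad\alpha(B)=\E\sum_{v\in S_B\setminus S}\min(Lp_v,1).$$
The next lemma says that an observation of moderate cost has almost no effect on fresh atoms.

\begin{lem}\label{lemstable}
Let $B^*$ be the $\kappa_2$-closure of an observation $B$ that is independent of $\ba$ given $Z$. Put $\Lambda=\II(Z;B)+KL$. Then
$$c(B^*)\le2\Lambda,\quad\II(\ba;B^*)=O(\tau\Lambda),\quad\beta\alpha(B^*)=O(\tau\Lambda),\quad\E|S_{B^*}\setminus S|=O(K^2\Lambda).$$
\end{lem}

\begin{proof}
In this proof the atoms $a,\ba$ are independent of all other observations given $Z$. Let $Q$ be a closed observation. With the same rule for atoms, each $(\nu_Q,S_Q)$ is a system. The average potential of these systems is at least $\Psi-1$, that is,
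\begin{equation}\label{eqmin}
L\,\II(a;Q)\le\beta\alpha(Q)+\tau c(Q)+1.
\end{equation}
Obtain $Q'$ from $Q$ by observing $L$ further atoms and taking the $\kappa_2$-closure inside each branch $(\nu_Q,S_Q)$. Then $c(Q')\le c(Q)+9KL$ by Lemma~\ref{lemclosure}, and $\II(\ba;Q)\le L\,\II(a;Q')$ by the chain rule. Also $\alpha(Q)\le2\E|(A\cap S_Q)\setminus S|$, so \eqref{eqoverlap} gives
\begin{equation}\label{eqalpha}
4\beta\alpha(Q)\le\II(\ba;Q)+\tau L\le L\,\II(a;Q')+\tau L.
\end{equation}
Let $\phi$ be the supremum of $L\,\II(a;Q)-2\tau c(Q)^+$ over closed $Q$. It is at most $4KL$. Combining \eqref{eqmin} and \eqref{eqalpha}, we get $\phi\le\phi/4+O(\tau KL)$, and so $\phi=O(\tau KL)$. Hence all the expressions in \eqref{eqalpha} are $O(\tau c(Q)^++\tau KL)$.

For $Q=B^*$, Lemma~\ref{lemclosure} gives $c(B^*)\le2\Lambda-(\kappa_3-\kappa_2)\E|S_{B^*}\setminus S|$. The first three assertions follow. By \eqref{eqmin} we also have $c(B^*)\ge-O(\Lambda)$, and this gives the last one.
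\end{proof}

Apply Lemma~\ref{lempeel} with parameter $\kappa_1$ to the law of $Z\setminus(S\cup A)$ given $\ba$, making the choices independently of the order of the atoms. Let $\iota$ be the index of the class of $Z$, and let $T$ be its kernel. Thus $T$ is a function of $(Z,\ba)$ that is symmetric in the atoms. We think of it as the set of elements forced by $\ba$. Lemma~\ref{lempeel}, \eqref{eqcost} and \eqref{eqbasic} give $\kappa_2\E|T|\le\II(Z;\ba,\iota)\le4KL+\kappa_1\E|T|+1$, and we record that
\begin{equation}\label{eqT}
\HH(T\mid\ba)\le\kappa_1\E|T|+1,\qquad\E|T|\le KL,\qquad\II(Z;\ba,\iota)\le5KL.
\end{equation}
The heart of the proof is that $T$ is in fact much smaller than the number of atoms.

\begin{lem}\label{lemkey}
We have $\E|T|\le\eps L$.
\end{lem}

We prove this in Section~\ref{sec5}, and first show how it is used.

\subsection{Proof of Proposition~\ref{propgrow}}

{\bf The remainders have small intersections.} Put $S_0=S\cup A\cup T$. Take the $\kappa'$-closure of the observation $(\ba,\iota)$, and write its kernel as $S_0\sqcup T'$. Call a branch of this closure {\it good} if its depth is at most $L/\tau^2$ and $e^{3q-\kappa_1}|T'|\le\eps L/10$.

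By Lemma~\ref{lemclosure} and \eqref{eqdepth}, the expected depth is at most $\lambda^2(d(\nu)+10KL+6)=o(L/\tau^2)$. If $h\le\lambda^2$, the second condition follows from the first by \eqref{eqdepth} and \eqref{eqparam}. Otherwise $\kappa'=\kappa_1/2$. Then \eqref{eqcost}, applied given $(\ba,\iota)$, and Lemma~\ref{lemclosure} show that $\kappa_1\E|T'|\le\frac12\kappa_1\E|T'|+O(\log L)$, so $\E|T'|=o(\eps L)$. In both cases $Z$ lies in a good branch with probability $1-o(1)$.

Fix $(\ba,\iota)$, and let $F,F'$ be independent samples from the corresponding law of $Z$. Then
\begin{equation}\label{eqfiber}
\E\big[\one\{F,F'\text{ lie in good branches}\}\,e^{q|(F\cap F')\setminus S_0|}\big]\le e^{\eps L/2}.
\end{equation}
Indeed, an element of $(F\cap F')\setminus S_0$ lies in the set $T'$ of $F$, in the set $T'$ of $F'$, or in neither. Apply H\"older's inequality with exponent $3$ to these three contributions. Since $F\setminus S_0$ and $F'\setminus S_0$ are $e^{\kappa_1}$-spread, each of the first two has exponential moment at most $\max(1+e^{3q-\kappa_1})^{|T'|}\le e^{\eps L/10}$, the maximum being over good branches. The third has exponential moment at most $e^{\tau L}$ by \eqref{eqtame} and \eqref{eqpsd}.

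{\bf The atoms are almost disjoint.} Put $\Gamma=\{v\notin S:p_v>\eps^2/L\}$, a function of $Z$. Lemma~\ref{lemstable}, applied to an independent copy of $\ba$, gives $\eps^4\E|\Gamma|=O(\tau KL)$, and so $\E|\Gamma|\le\eps L$. For an atom $a$ put $a^\circ=a\setminus(S\cup\Gamma)$. By \eqref{eqbasic} and \eqref{eqparam}, the set $a^\circ$ contains a marked element with probability at least $1/3-\E|S\cup\Gamma|/N\ge1/4$. Thus $\Prb(1\le|a^\circ|\le K^2)\ge1/5$. It follows that, with probability at least $1/10$ over $Z$, there is $m\in[K^2]$ with $\Prb(|a^\circ|=m\mid Z)\ge1/(10K^2)$.

Given $Z$, sample $3L$ independent atoms $a_{j,x}$, where $j\in[L]$ and $x\in[3]$. Let $P=\bigcup a_{j,x}\setminus S$, and let $\bar a_{j,x}$ consist of the elements of $a_{j,x}^\circ$ that lie in none of the other atoms. Then $\E|P|=O(KL)$ and $\E\sum|a^\circ_{j,x}\setminus\bar a_{j,x}|=O(\eps^2KL)$.

{\bf The cube.} Each word $\omega\in[3]^L$ selects a tuple $\ba_\omega=(a_{j,\omega_j})_j$, which is distributed as $\ba$. Denote the corresponding objects by $\iota_\omega$, $T_\omega$ and $S_{0,\omega}$, and let $\nu_\omega$ be the law of $Z$ given $(\ba_\omega,\iota_\omega)$. Call a set $F$ in its support {\it admissible} if it lies in a good branch and $|(F\cap Z)\setminus S_{0,\omega}|\le\eps L$. By \eqref{eqfiber}, the expected $\nu_\omega$-measure of the admissible sets is $1-o(1)$.

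By the inequalities of Markov and Chebyshev, we can fix $Z$, $m$ and the atoms so that the following hold.
\begin{itemize}
\item[(i)] We have $|P|=O(KL)$ and $|\Gamma|+\sum|a^\circ_{j,x}\setminus\bar a_{j,x}|=O(\eps L)$.
\item[(ii)] For $\Omega(L/K^6)$ indices $j$, all three sets $\bar a_{j,x}$ have size $m$.
\item[(iii)] For at least half of the words $\omega$, we have $|T_\omega|=O(\eps L)$ and the admissible sets have $\nu_\omega$-measure at least $1/2$.
\end{itemize}
For $\omega$ as in (iii) and admissible $F$, we can write $F\cap P=P_0\sqcup\bigsqcup_j\bar a_{j,\omega_j}$ with $|P_0|=O(\eps L)$. There are $e^{O(\eps L\log K)}$ possibilities for $P_0$. Choose the most likely one for each $\omega$, and keep only the words with the most common choice. Let $\pi_\omega$ be the law of $F\setminus(S\cup P)$, where $F\sim\nu_\omega$ is conditioned on being admissible with this $P_0$.

Let $n=\Omega(L/K^6)$ be the number of indices in (ii) whose three sets avoid $P_0$, and fix the letters in all other coordinates in the most common way. With $\Delta=\sqrt\eps L$, we obtain a family $\dd\subset[3]^n$ of density at least $e^{-\Delta}$. By \eqref{eqfiber} and (iii), the measures $\pi_\omega$ satisfy the hypothesis of Proposition~\ref{propcube}. We also have $m^2\le\Delta=o(n)$. If $F$ and $F'$ correspond to words $\omega,\omega'\in\dd$, then
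$$|F\cap F'|=\mathrm{const}+m\cdot\agr(\omega,\omega')+|(F\cap F')\setminus(S\cup P)|,$$
and $F\ne F'$ whenever $\omega\ne\omega'$. Proposition~\ref{propcube} therefore gives a weak $\ell$-sunflower in the support of $\mu$, a contradiction.\qed

\section{Proof of Lemma~\ref{lemkey}}\label{sec5}

Suppose that $\E|T|>\eps L$. We first show that most elements of $T$ can be attributed to individual atoms. We then add such elements to the atoms and lower the potential.

\subsection{Two entropy lemmas}

The first lemma is a variant of Shearer's inequality \cite{CFGS} in which the sampling is allowed to depend on the vector being sampled.

\begin{lem}\label{lemshearer}
Let $y=(y_t)$ and $z=(z_t)$ be random $0/1$ vectors, and let $Q,R$ be random variables with $R$ independent of $(y,Q)$. Suppose that $\Prb(z_t=1\mid y,Q)=w_ty_t$ for some constants $w_t$. Then
$$\sum_tw_t\HH(y_t\mid y_{<t},Q)\le2\HH(z\mid Q,R)+3\E\sum_tz_t.$$
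\end{lem}

\begin{proof}
Put $r_t=\Prb(y_t=1\mid y_{<t},Q)$ and $s_t=\Prb(y_t=1\mid y_{<t},z_{<t},Q,R)$. Since $z_t\le y_t$, the $t$-th term on the left is at most
$$w_t\E\,y_t\log\frac e{r_t}=\E\,z_t\log\frac e{r_t}\le3\E z_t+\E\,z_t\log\frac1{s_t}+\E\,y_t\log^+\frac{s_t}{e^2r_t}.$$
The number $s_t$ is at least the probability of $z_t=1$ under the same conditioning, so the middle term is at most $\HH(z_t\mid z_{<t},Q,R)$. The relative entropy of Bernoulli variables with means $s$ and $r$ is at least $s\log^+(s/e^2r)$, so the last term is at most $\II(y_t;z_{<t},R\mid y_{<t},Q)$. These informations sum to at most $\II(y;z,R\mid Q)\le\HH(z\mid Q,R)$.
\end{proof}

A sum of independent vectors may reveal much less about $Z$ than the list of its summands. The second lemma converts a bound for the sum into a bound for a single summand.

\begin{lem}\label{lemsplit}
Let $\xi$ be a random vector defined jointly with $Z$, and let $n=2^r$. For $0\le j\le r$, let $X_j$ and $X_j'$ each be a sum of $n/2^j$ copies of $\xi$, all copies being independent given $Z$. Then there is a random vector $\xi^*$ with the same law as $\xi$ such that $\E[\xi^*\mid Z]=\E[\xi\mid Z]$ and
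$$n\,\II(Z;\xi^*)\le\II(Z;X_0)+\sum_{j=1}^r2^{j-1}\II(X_j;X_j').$$
\end{lem}

\begin{proof}
Put $Y_0=X_0$. Given $Y_{j-1}$, and independently of everything else, sample $(Y_j,Y_j')$ from the law of $(X_j,X_j')$ conditioned on having the sum $Y_{j-1}$. By induction, $(Y_j,Y_j')$ has the same law as $(X_j,X'_j)$. By symmetry, $\E[Y_j\mid Z]=\frac12\E[Y_{j-1}\mid Z]$ and
$$2\II(Z;Y_j)\le\II(Z;Y_j,Y_j')+\II(Y_j;Y_j')=\II(Z;Y_{j-1})+\II(X_j;X_j').$$
Take $\xi^*=Y_r$.
\end{proof}

\subsection{Most forced elements have a parent}

Define the following functions of $Z$:
$$t_v=\Prb(v\in T\mid Z),\qquad t_v(a)=\Prb(v\in T\mid Z,\,a_1=a),$$
$$G=\{v\in Z\setminus S:\ t_v\ge\sigma\text{ or }p_v\ge\sigma/L\},\qquad\ch(a)=\{v\notin G:\ t_v(a)\ge\theta\}.$$
We call $a$ a {\it parent} of the elements of $\ch(a)$. Note that $\ch(a)\subset Z\setminus(S\cup a)$. By the Efron--Stein decomposition (see \cite[Chapter 8]{OD}), the variance of $t_v(a)$ given $Z$ is at most $t_v/L$. Hence, for $v\notin G$,
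\begin{equation}\label{eqfanin}
\Prb(v\in\ch(a)\mid Z)\le\frac{4t_v}{\theta^2L}\le\frac{4\sigma}{\theta^2L}.
\end{equation}
In particular, $\E|\ch(a)|\le4K/\theta^2$. Call $a$ {\it small} if $|\ch(a)|\le M$. An atom is small with probability at least $1-\eta$.

\begin{lem}\label{lemparent}
The expected number of elements of $T$ that have no small parent among $a_1,\ldots,a_L$ is at most $\E|T|/5$.
\end{lem}

\begin{proof}
We start with $T\cap G$. Let $B$ consist of $2/\sigma$ copies of $(\ba,T)$, independent given $Z$. Given $Z$, each element of $G$ lies in the kernel of the $\kappa_2$-closure $B^*$ with probability at least $1/2$. By \eqref{eqoverlap}, \eqref{eqT} and Lemma~\ref{lemstable},
$$4\beta\,\E|T\cap G|\le\II(\ba,T;B^*)+\tau L\le\kappa_1\E|T|+O(\tau KL/\sigma).$$
Thus $\E|T\cap G|\le\E|T|/10$.

Next, {\it hide} an atom if it is not small, and also, independently, with probability $\eta$. Let $f$ be the indicator of being hidden, so that $\E f\le2\eta$. Let $\tilde a$ be $a$ if $f=0$ and the symbol $*$ otherwise. We claim that
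\begin{equation}\label{eqhide}
y:=\Prb(f=1)\,\II(Z;a\mid f=1)=O(K\sqrt\eta).
\end{equation}
Indeed, change the system by replacing hidden atoms with empty ones. Then $\II(Z;a)$ increases by at most $\HH(f)-y$. The second term of $\Psi$ increases by at most $\beta L\,\E f|a\setminus S|$, which is at most $L(\HH(f)+y)/2$ by \eqref{eqcost}. The third increases by at most $6KL\eta$. Since $\Psi$ cannot drop by more than $1$, we get \eqref{eqhide}.

Call $v\in T\setminus G$ an {\it orphan} if it has no parent among the atoms that are not hidden. It suffices to show that the expected number $\rho$ of orphans is at most $\E|T|/10$. Fix $Z$ and $v\notin G$, and let $g(\tilde a_1,\ldots,\tilde a_L)$ be the conditional probability that $v$ is an orphan. Its mean $\bar g$ is at most $\sigma$. Moreover, $\E[g\mid\tilde a_j]\le\theta$ always. For $\tilde a_j\ne*$ this follows from the definition of an orphan, and for $\tilde a_j=*$ the left-hand side is at most $\sigma/\eta$.

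Put $b=\eps^{-2}$, $g_1=\sum_j(\E[g\mid\tilde a_j]-\bar g)$ and $V=\E g_1^2\le\bar g$. The summands of $g_1$ are independent, centered and bounded by $\theta$, so
$$V=\E gg_1\le\bar g/b+b^3\E g_1^4\le\bar g/b+b^3(3V+\theta^2)V.$$
It follows that $V\le2\bar g/b$.

Now sample $b$ independent candidates for each $\tilde a_j$. In one {\it trial}, choose a random candidate for every $j$, replace each $*$ by a fresh atom conditioned on being hidden, and compute $T$. Perform $b^2/4$ trials with the same candidates. Two trials use the same candidate for a given $j$ with probability $1/b$. By the Efron--Stein decomposition, $v$ is an orphan in both with probability at most
$$\bar g^2+V/b+\bar g/b^2\le4\bar g/b^2.$$
By inclusion--exclusion, it is an orphan in some trial with probability at least $b^2\bar g/8$. So the union of the sets $T$ over all trials has expected size at least $b^2\rho/8$.

On the other hand, the candidates carry at most $5KbL$ information about $Z$, and each trial adds at most $yL+\HH(T\mid\ba)$. By \eqref{eqcost},
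$$\kappa_2b^2\rho/8\le5KbL+(b^2/4)\big(yL+\kappa_1\E|T|+1\big).$$
Together with \eqref{eqhide} and $\E|T|>\eps L$, this gives $\rho\le\E|T|/10$.
\end{proof}

We will have to describe a tiny exceptional set of elements one at a time. For this we confine the relevant elements to a ground set of controlled size.

\begin{lem}\label{lemground}
There is an observation $B_0$ with $\II(Z;B_0)\le7KL/\zeta^2$ that determines a set $U_0$ with the following properties. We have $\log|U_0|\le e^K+2\zeta^{-3}$, and, for an atom $a$ independent of $B_0$ given $Z$,
\begin{equation}\label{eqmass}
L\,\E\Big[\one\{a\text{ is small}\}\sum_{v\in\ch(a)\cap U_0}t_v(a)\Big]\ge\frac12\E|T|.
\end{equation}
\end{lem}

\begin{proof}
For $j\le\zeta L$ define $e_j'$ as follows, using independent randomness. If $a_j$ is small, then $e'_j$ equals each element of $\ch(a_j)$ with probability $1/M$. In all remaining cases $e_j'=*$. Put $e_j=e_j'$ if $e_j'\in T$, and $e_j=*$ otherwise.

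The sequence $(e_j)$ is exchangeable given $Z$, so it carries the same information about $Z$ as the multiset of its terms. Given $T$, there are at most $2^{|T|+\zeta L}$ such multisets. By \eqref{eqT}, this information is at most $7KL$. Choose $j$ such that $D=(e_1,\ldots,e_{j-1})$ satisfies $\II(Z;e_j\mid D)\le7K/\zeta$, and put
$$U(D)=\{v:\Prb(v\in Z\mid D)\ge\exp(-\zeta^{-3})\}.$$
Then $|U(D)|\le k\exp(\zeta^{-3})$. The first inequality in \eqref{eqcost}, applied given $D$, shows that $\Prb(e_j\notin U(D)\cup\{*\})\le7K\zeta^2\le\zeta$.

Given $Z$ and $a_{<j}$, the atoms $a_j,\ldots,a_L$ are independent and play symmetric roles, and $D$ has at most $(M+1)^{\zeta L}$ values. Hence
$$\II(a_j;D\mid Z)\le\II(a_j;D\mid Z,a_{<j})\le2\zeta\log(M+1)\le\zeta^{2/3}.$$
By Pinsker's inequality, the law of $(Z,e_j',D)$ is within total variation distance $\zeta^{1/3}$ of the law in which $e'_j$ and $D$ are independent given $Z$. Put $Y=\{v:\Prb(v\in U(D)\mid Z)<\zeta\}$. We obtain
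$$\Prb(e_j\in Y)\le\zeta+\Prb(e_j'\in Y\cap U(D))\le2\zeta+\zeta^{1/3}.$$

Let $B_0$ consist of $\zeta^{-2}$ fresh copies of $D$, independent given $Z$, and let $U_0$ be the union of their sets $U(D)$. The bounds on $\II(Z;B_0)$ and $|U_0|$ are clear, as $\log k\le e^K$. Given $Z$, an element outside $Y$ is missing from $U_0$ with probability at most $e^{-1/\zeta}$. So $\Prb(e_j\notin U_0\cup\{*\})\le2\zeta^{1/3}$. By symmetry, the expected number of elements of $T\setminus U_0$ with a small parent is at most $2\zeta^{1/3}ML=o(\eps L)$. Now \eqref{eqmass} follows from Lemma~\ref{lemparent}.
\end{proof}

\subsection{Enlarging the atoms}

Put $n=L/\zeta$. A {\it pool} is a list of $n$ atoms that are independent of each other and of $B_0$ given $Z$. Let $J=\log_2(1/\theta)$. For $0\le i\le J$, put
$$\ch_i(a)=\{v\in\ch(a)\cap U_0:\ t_v(a)\ge2^{-i}\}$$
if $a$ is small, and $\ch_i(a)=\emptyset$ otherwise. Let $V_i$ be the union of the sets $\ch_i(a)$ over a pool, put $V_{-1}=\emptyset$, and let $Q$ consist of $B_0$ and the pool.

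\begin{lem}\label{lemlevel}
For some $i$ we have $\E|V_i|\ge\eps L/32$ and $\HH(V_i\mid Q)\le\frac\beta4\E|V_i|$.
\end{lem}

\begin{proof}
Arrange the pool as $1/\zeta$ candidates for each of $a_1,\ldots,a_L$. Let $R$ be a uniformly random choice of one candidate for each index, and let $T$ be computed from the chosen atoms. Call $v$ {\it exceptional} if $v\in\ch_J(a)$ for some candidate $a$ such that the probability of $v\in T$, given $Z$, the pool and the event that $a$ is chosen, is less than $t_v(a)/2$.

The choices for the other indices can be split at random into $1/\zeta$ disjoint tuples. So, given $Z$ and $a$, the probability above is an average of means of $1/\zeta$ independent Bernoulli variables with parameter $t_v(a)\ge\theta$. By convexity, the Chernoff bound applies to it (cf.\ \cite{Hoe}). Thus the expected number of exceptional elements is at most $nMe^{-\theta/(8\zeta)}$. They all lie in $U_0$, so by Lemma~\ref{lemground} both the expected size of the exceptional set and its entropy given $B_0$ are $o(\eps L)$.

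Let $\hat T$ be the union of $T$ and the exceptional set, and put $w_i=2^{-i-1}\zeta$. Given $(Z,Q)$, each element of $V_i\setminus V_{i-1}$ lies in $\hat T$ with probability at least $w_i$. By random deletions we get disjoint sets $T_i\subset\hat T\cap(V_i\setminus V_{i-1})$ for which this probability is exactly $w_i$. By \eqref{eqT} and \eqref{eqparam},
$$\HH(T_0,\ldots,T_J\mid Q,R)\le\HH(\hat T\mid Q,R)+\E|\hat T|\log(J+2)\le3\kappa_1\E|T|.$$

Put $s=\sum_i\E|T_i|$. If $v\in\ch_J(a)$ for an atom $a$ of the pool and $v\in V_i\setminus V_{i-1}$, then $w_i\ge\zeta t_v(a)/4$. By \eqref{eqfanin}, with conditional probability at least $1/2$ the element $v$ has no other parent in the pool. Thus \eqref{eqmass} gives $s\ge\E|T|/16$.

Apply Lemma~\ref{lemshearer} to the indicator vectors of the sets $V_i\setminus V_{i-1}$ and of the sets $T_i$, listed in increasing order of $i$. We obtain
$$\sum_iw_i\HH(V_i\mid V_0,\ldots,V_{i-1},Q)\le6\kappa_1\E|T|+3s\le\beta s/8.$$
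Also $\sum_iw_i\E|V_i\setminus V_{i-1}|=s$. Summation by parts, with $w_{J+1}=0$, gives
$$\sum_i(w_i-w_{i+1})\Big(\frac\beta4\E|V_i|-\HH(V_0,\ldots,V_i\mid Q)\Big)\ge\beta s/8.$$
The weights are positive and sum to at most $1$. So one of the expressions in large parentheses is at least $\beta s/8$, and the corresponding $i$ is as required.
\end{proof}

Fix this $i$ and put $\gamma=\E|\ch_i(a)|$. Then $\E|V_i|\le n\gamma$, so $\eps\zeta/32\le\gamma\le M$. Encode the pair $(a,\ch_i(a))$ by a vector $\xi$ with two parts. The first part has a coordinate for every possible atom, and a single $1$ at the coordinate $a$. The second part is the indicator vector of $\ch_i(a)$. Define $X_j,X_j'$ as in Lemma~\ref{lemsplit}, with copies that are independent given $(Z,B_0)$.

The second part of $X_0$ is the set $V_i$ with multiplicities. Given $V_i$, the multiplicities have entropy at most their expected sum $n\gamma$. Therefore
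\begin{equation}\label{eqpool}
\II(Z;\text{pool},X_0\mid B_0)\le n\big(\II(Z;a)+\beta\gamma/3\big)=O(KMn).
\end{equation}

To make the error terms of Lemma~\ref{lemsplit} small, we use the pinning argument of Montanari \cite{Mon} and Raghavendra and Tan \cite{RT}, on all scales at once. Choose $x\in[\zeta^{-3},2\zeta^{-3}]$ so that $t_0=x\sum_{j=1}^r2^{3j/4}$ is an integer, where $n=2^r$. Let $W=(j,X_j)$, where $j$ is chosen with probability $x2^{3j/4}/t_0$. Let $W_1,W_2,\ldots$ be copies of $W$, independent given $(Z,B_0)$. We claim that
\begin{equation}\label{eqpin}
I_0:=\II(Z;W_1,\ldots,W_{2t_0}\mid B_0)=O(KMnx).
\end{equation}
Indeed, a copy of type $j$ uses $n/2^j$ atoms. Given the types, these dyadic blocks can be packed into pools so that at most one pool is incomplete. The expected number of pools is at most $1+2x\sum_j2^{-j/4}=O(x)$, and \eqref{eqpool} bounds the information in each. Given its pool and the vector $X_0$ of that pool, a copy of type $j$ is specified by choosing at most $Mn/2^j$ elements of a multiset of size at most $Mn$. This has entropy at most $(j+1)Mn/2^j$. The expected total of these entropies is $O(Mnx)$, which proves \eqref{eqpin}.

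The numbers $f(t)=\II(Z;W_{t+1}\mid B_0,W_{\le t})$ satisfy
$$f(t)-f(t+1)=\II(W_{t+1};W_{t+2}\mid B_0,W_{\le t})\ge0.$$
Hence $f(t_0)\le I_0/t_0$, and for some $t_0\le t<2t_0$ the displayed difference is at most $I_0/t_0^2$. Put $B=(B_0,W_{\le t})$. Considering the event that $W_{t+1}$ and $W_{t+2}$ both have type $j$, we get
$$\II(X_j;X_j'\mid B)\le I_0x^{-2}2^{-3j/2}\qquad\text{for all }j.$$
Also $\II(Z;B)\le\zeta^{-5}L$.

Apply Lemma~\ref{lemsplit} for each value of $B$. The vector $\xi^*$ encodes an atom and a set disjoint from it. Both lie in $Z$, because the conditional mean is preserved. Let $a^*$ be their union, with the mark of the atom. By \eqref{eqpool} and the last display,
$$\II(Z;a^*\mid B)\le\II(Z;a)+\beta\gamma/3+O(KM\zeta^3).$$
Given $(Z,B)$, an element $v$ is marked in $a^*$ with probability $m_v$, and belongs to $a^*$ with probability $p_v+p'_v$, where $p_v'=\Prb(v\in\ch_i(a)\mid Z,B_0)$. If $p_v'>0$, then $v\notin S\cup G$, so $Lp_v<\sigma$, and $Lp_v'\le4\sigma/\theta^2$ by \eqref{eqfanin}. Thus for all $v$ we have
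$$\min(L(p_v+p_v'),1)=\min(Lp_v,1)+Lp_v',\qquad\text{and}\qquad\E\sum_vp_v'=\gamma.$$

Finally, let $B^*$ be the $\kappa_2$-closure of $B$. It is a function of $(Z,B)$, so $\II(Z;a^*\mid B^*)\le\II(Z;a^*\mid B)$. Each branch $(\nu_{B^*},S_{B^*})$ with the atoms $a^*$ is a system. The average potential of these systems minus $\Psi$ is at most
$$\frac{\beta\gamma L}3+O(KM\zeta^3L)-\beta\gamma L+\beta\alpha(B^*)+\frac{4\beta\sigma}{\theta^2}\E|S_{B^*}\setminus S|+\tau c(B^*).$$
By Lemma~\ref{lemstable} with $\Lambda\le2\zeta^{-5}L$, all terms other than the first and the third are at most $o(\eps\zeta L)$. So the sum is at most $-\beta\gamma L/2<-1$. This contradicts the choice of the system and proves Lemma~\ref{lemkey}.\qed

\section{Concluding remarks}\label{sec6}

Theorem~\ref{thmmain} falls short of the conjectured bound $C(\ell)^k$. Our proof needs the spreadness to grow with $k$ in three places. Lemma~\ref{lemlevel} pays for the label $i\in\{0,\ldots,J\}$ of each element, the bound on $U_0$ in Lemma~\ref{lemground} involves $k$, and the iteration of Proposition~\ref{propgrow} may lose a constant factor in $\kappa$. We have made no attempt to optimize $C$ or $k_0(\ell)$.

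The argument does not improve the bound for ordinary sunflowers. Everything outside Section~\ref{sec3} only constructs a cube of atoms whose remainders have small intersections. Proposition~\ref{propcube} then balances the sizes of these intersections, and it does not remove them. It would be very interesting to know whether such a cube can be combined with the results for dense families in \cite{BHL} to get below $(\log k)^k$ in the Erd\H os--Rado problem.

\end{document}
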